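\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}

\title[Non-commutative $L^p$-spaces as modules]{Amenability and non-commutative $L^p$-spaces as modules over the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally compact group and $1<p<\infty$. We prove that $L^p(VN(G))$ is operator projective over $A(G)$ if and only if $G$ is discrete and amenable, which settles the case left open by Forrest, Lee and Samei. The same module is operator injective, or operator flat, if and only if $G$ is amenable. We extend the projectivity theorem to compact quantum groups of Kac type. We also determine when $A(G)^{\ast\ast}$ is operator projective, and exhibit a non-compact group for which $B(G)$ is operator projective.
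\end{abstract}

\maketitle

\section{Introduction}

Many properties of a locally compact group $G$ can be read off from the homology of its natural modules. The classical example is $L^p(G)$, $1<p<\infty$, on which $L^1(G)$ acts by convolution. Dales and Polyakov \cite{DP} showed that this module is projective exactly when $G$ is compact. They conjectured that it is injective exactly when $G$ is amenable, and this was proved in \cite{DDPR} and \cite{Rac}.

\vspace{0.3cm}

On the dual side, $L^1(G)$ is replaced by the Fourier algebra $A(G)$, and one works with operator spaces. The role of $L^p(G)$ is taken by the non-commutative space $L^p(VN(G))$, on which $A(G)$ acts by Fourier multipliers. These modules were introduced by Forrest, Lee and Samei \cite{FLS}. Three facts are known about them for $1<p<\infty$.
\begin{enumerate}
\item They are operator projective if $G$ is discrete and amenable \cite[Theorem 6.6]{FLS}.
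\item They are not operator projective if $G$ is non-discrete. This is \cite[Theorem 6.9]{FLS} for $p\geq 2$, and Daws \cite[Theorem 4.12]{Daws} proved it for all $p$.
\item They are not operator projective if $G$ is discrete and contains the free group $\mathbb{F}_2$ \cite[Theorem 6.10]{FLS}.
\end{enumerate}
This leaves open the non-amenable discrete groups without free subgroups, such as Tarski monsters and free Burnside groups of large odd exponent.

\vspace{0.3cm}

We show that no non-amenable group gives a projective module. The obstruction occurs for every non-amenable locally compact group, unimodular or not: the multiplication map
\[
A(G)\ptp L^p(VN(G))\rightarrow L^p(VN(G))
\]
is not surjective. It follows that each of operator flatness and operator injectivity of $L^p(VN(G))$ is equivalent to amenability. This is the Fourier algebra counterpart of the Dales--Polyakov conjecture. The endpoint $p=\infty$ behaves differently, since relative $1$-injectivity of $VN(G)$ is equivalent to inner amenability \cite{CT}.

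The proof compares the norm of an element of $L^p(VN(G))$ with the completely bounded norm of the multiplier from $A(G)$ that it defines. For amenable discrete groups the two agree, see Arhancet \cite[Corollary 4.19]{Arh}. At $p=1$, comparisons of this kind go back to Losert \cite{Los} and Bo\.zejko \cite{Boz}, and the use of random signs is taken from that circle of ideas. We bound the multiplier norm at $p=2$ by the norm of a random walk on $G$. Complex interpolation then carries this bound to the other exponents.

\vspace{0.3cm}

We also treat two further questions from \cite{FLS}. It is shown there that $A(G)^{\ast\ast}$ can only be operator projective if $G$ is discrete and has no infinite amenable subgroup. We prove that $G$ must be finite. It is also shown there that $B(G)$ is operator projective if and only if $G$ is compact or $\dim B(G)/A(G)=1$, and the second alternative was expected never to occur. We observe that it does occur, for a group of tree automorphisms studied by Nebbia \cite{Neb}.

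\subsection*{Structure of the paper}

Section \ref{SectLp} collects what we need about the spaces $L^p(VN(G))$. Section \ref{SectMod} relates the homological notions to the multiplier norm. The main estimate is proved in Section \ref{SectEst}, and the characterizations of amenability follow in Section \ref{SectHom}. Section \ref{SectQG} deals with compact quantum groups. Section \ref{SectOther} is about $A(G)^{\ast\ast}$ and $B(G)$, and does not depend on Sections \ref{SectEst}--\ref{SectQG}.

\subsection*{Notations and conventions}

Integrals over $G$ are taken with respect to a left Haar measure, and $|V|$ is the measure of a set $V$. We write $\lambda$ for the left regular representation, $\check f(s)=f(s^{-1})$ and $f_s(t)=f(s^{-1}t)$. The duality of $A(G)$ with $VN(G)$ is $\langle u,\lambda(s)\rangle=u(s)$, see \cite{Eym}. For operator spaces we follow \cite{ER}, and $\ptp$ is the operator projective tensor product. The conjugate exponent of $p$ is $p'$. The symbols $\varepsilon_i$ stand for independent uniform signs, and $\bE$ for expectation. Results of \cite{FLS}, \cite{Daws} and \cite{Arh} are numbered as in the arXiv versions.

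\section{Non-commutative $L^p$-spaces of a group}\label{SectLp}

\subsection{The interpolation scale}

Let $M=VN(G)$ and let $\varphi$ be its Plancherel weight. We use Izumi's compatible couple $(M,M_\ast)$ with parameter $-1/2$, see \cite{Izu} and \cite[Section 2]{Cas}. In this couple an element $x$ of the intersection is identified with the functional $y\mapsto\varphi(yx)$. For $1<p<\infty$, the operator space $L^p=L^p(VN(G))$ is defined by
\[
M_n(L^p)=\big(M_n(M),M_n(M_\ast^{\op})\big)_{[1/p]},\qquad n\in\mathbb{N}.
\]

Put $\cC=A(G)\cap C_c(G)$. For $f\in\cC$ the operator $\lambda(f)$ lies in the intersection of the couple, and its functional is $\check f\in A(G)$. So $f$ determines an element of every $L^p$. We denote this element by $f$ again, and its norm by $\|f\|_{(p)}$.

The next proposition lists known facts. For (1)--(3) see \cite[Section 6]{FLS} and \cite{Daws}, together with \cite{Pis} for $OH$ and \cite{CdlS} for density. Part (4) follows from \cite[Proposition 2.21]{Cas}.

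\begin{prop}\label{PropFacts}
Let $1<p<\infty$.
\begin{enumerate}
\item $L^p$ is a completely contractive $A(G)$-module, and $u\cdot f=uf$ for $u\in A(G)$, $f\in\cC$.
\item The identity of $\cC$ extends to a complete isometry from $L^2$ onto $L^2(G)$ with its $OH$ structure.
\item $\cC$ is dense in $L^p$. The dual module of $L^p$ is completely isometrically isomorphic to $L^{p'}$.
\item Let $d$ be the spatial derivative of $\varphi$ with respect to a normal, semi-finite, faithful weight on $M'$. There is an isometry from $L^p$ onto Hilsum's spatial $L^p$-space \cite{Hil} which sends $g\ast h$ to the closure of $\lambda(g\ast h)d^{1/p}$, for all $g,h\in C_c(G)$.
\end{enumerate}
\end{prop}

\begin{rmk}
Trace duality identifies $(L^p)^\ast$ with $(L^{p'})^{\op}$, on which $u$ acts as $\check u$. The anti-automorphism $\lambda(s)\mapsto\lambda(s^{-1})$ removes both twists, and this gives the form of (3) stated above. Replacing a module $X$ by $X^{\op}$ and the action of $u$ by that of $\check u$ preserves all the properties studied below. For the comparison with the conventions of \cite{FLS}, see \cite[Section 4]{Daws}.
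\end{rmk}

By the reiteration theorem (\cite[Theorem 4.6.1]{BL}, in the general form of \cite{Cwi}), every $x\in M_n(\cC)$ satisfies
\begin{equation}\label{EqnConvex}
\|x\|_{M_n(L^p)}\leq\|x\|_{M_n(L^2)}^{\theta}\,\|x\|_{M_n(L^r)}^{1-\theta},
\qquad \frac1p=\frac\theta2+\frac{1-\theta}{r}.
\end{equation}
Here $1<r<\infty$ and $0<\theta\leq1$. Such $r$ and $\theta$ exist for each $p\in(1,\infty)$.

\subsection{Random translates}

With the parameter $-1/2$, left translation of functions corresponds to left multiplication by a unitary, for all $p$ at once. In particular no modular function enters the following lemma.

\begin{lem}\label{LemRandom}
For each $1<p<\infty$ there is a constant $C_p$ with the following property. Let $\psi=g\ast h$ with $g,h\in C_c(G)$. Let $s_1,\dots,s_m\in G$, and let $a_1,\dots,a_m\geq0$ satisfy $\sum a_i^2=1$. Then $f_\varepsilon=\sum_i\varepsilon_ia_i\psi_{s_i}$ satisfies
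\[
C_{p'}^{-1}\|\psi\|_{(p)}\leq\big(\bE\|f_\varepsilon\|_{(p)}^2\big)^{1/2}\leq C_p\|\psi\|_{(p)}.
\]
\end{lem}

\begin{proof}
Put $b=\sum_i\varepsilon_ia_i\lambda(s_i)$, so that $\bE\,b^\ast b=1$. We work in Hilsum's spaces. Since $\psi_s=g_s\ast h$, Proposition \ref{PropFacts}(4) shows that $f_\varepsilon$ corresponds to $by$, where $y$ corresponds to $\psi$. We prove the two bounds for an arbitrary $y$.

Let $p\leq2$ and $1/t=1/p-1/2$. By polar decomposition, $y=y_1y_2$ with $\|y_1\|_2\|y_2\|_t=\|y\|_p$. H\"older's inequality gives
\[
\bE\|by\|_p^2\leq\|y_2\|_t^2\;\bE\|by_1\|_2^2=\|y\|_p^2.
\]
For $p\geq2$ the space has type 2 with a constant $C_p$ depending only on $p$, see \cite[Section 5]{PX}. Hence $\bE\|by\|_p^2\leq C_p^2\sum_ia_i^2\|\lambda(s_i)y\|_p^2=C_p^2\|y\|_p^2$.

For the lower bound, take $z$ with $\|z\|_{p'}=1$ and $\int z^\ast y=\|y\|_p$. Then
\[
\|y\|_p=\bE\int(bz)^\ast(by)\leq\big(\bE\|bz\|_{p'}^2\big)^{1/2}\big(\bE\|by\|_p^2\big)^{1/2},
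\]
and the first factor is at most $C_{p'}$.
\end{proof}

\section{Operator modules}\label{SectMod}

Let $A$ be a completely contractive Banach algebra with unitization $A_+$. Let $X$ be an operator left $A$-module, with multiplication map $\pi_X:A\ptp X\rightarrow X$. The module is \emph{essential} if $\pi_X$ has dense range, and \emph{faithful} if $A\cdot x=0$ implies $x=0$. The dual of an essential module is faithful. We use the relative homological notions in their usual splitting form, see \cite{Wood} and \cite{RX}.

\begin{dfn}\label{DfnHom}
The module $X$ is called:
\begin{enumerate}
\item \emph{operator projective} if the multiplication $A_+\ptp X\rightarrow X$ has a completely bounded right inverse which is a module map;
\item \emph{operator injective} if the map $j:X\rightarrow CB(A_+,X)$, $j(x)(v)=v\cdot x$, has a completely bounded left inverse which is a module map, where $(u\cdot T)(v)=T(vu)$;
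\item \emph{operator flat} if the right module $X^\ast$ is operator injective.
\end{enumerate}
\end{dfn}

Taking adjoints shows that a projective module is flat. For essential $X$ one may replace $A_+$ by $A$ in (1), see \cite[Proposition 3.2]{FLS}.

\begin{dfn}
The \emph{multiplier norm} $N_X(x)$ of $x\in X$ is the completely bounded norm of $A\rightarrow X:u\mapsto u\cdot x$. We say that $X$ is \emph{normed by} $A$ if there is a constant $K$ with $\|x\|\leq KN_X(x)$ for all $x\in X$. The same terms are used for right modules.
\end{dfn}

\begin{lem}\label{LemHom}
Let $X$ be an operator $A$-module.
\begin{enumerate}
\item $\pi_X$ is surjective if and only if $X^\ast$ is normed by $A$.
\item If $X$ is faithful and operator injective, then it is normed by $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $(A\ptp X)^\ast=CB(A,X^\ast)$, and $\|\pi_X^\ast(y)\|=N_{X^\ast}(y)$. A bounded operator is surjective if and only if its adjoint is bounded below.

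(2) Let $\Phi$ be a left inverse of $j$ as in Definition \ref{DfnHom}. Let $P:A_+\rightarrow A$ be the projection with kernel $\mathbb{C}1$. The map $T=j(x)-j(x)P$ vanishes on $A$, so $u\cdot T=0$ for all $u\in A$. Then $A\cdot\Phi(T)=0$, and faithfulness gives $\Phi(T)=0$. Therefore $x=\Phi(j(x)P)$ and $\|x\|\leq\|\Phi\|\,\|P\|_{cb}\,N_X(x)$.
\end{proof}

\section{The multiplier norm}\label{SectEst}

We write $N_p$ for the multiplier norm on the $A(G)$-module $L^p$. Proposition \ref{PropFacts}(1) gives $N_r(f)\leq\|f\|_{(r)}$. Apply (\ref{EqnConvex}) to the matrices $[u_{jk}f]$, with $[u_{jk}]$ in the unit ball of $M_n(A(G))$. We obtain
\begin{equation}\label{EqnInterp}
N_p(f)\leq N_2(f)^{\theta}\,\|f\|_{(r)}^{1-\theta},\qquad f\in\cC,
\end{equation}
with $r$ and $\theta$ as in (\ref{EqnConvex}).

\subsection{The exponent 2}

Here the multiplier norm is controlled by the modulus of the function.

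\begin{lem}\label{LemTwo}
For $f\in\cC$ we have $N_2(f)^2\leq\|\lambda(|f|^2)\|$.
\end{lem}

\begin{proof}
Let $U=[u_{jk}]\in M_n(A(G))$ have norm at most 1. Then $U$ is a normal complete contraction $VN(G)\rightarrow M_n$. So $U(s)=W_1^\ast\pi(s)W_2$, where $\pi$ is a multiple of $\lambda$ and $W_1,W_2$ are contractions. By the definition of $OH$ and Parseval's identity,
\[
\big\|[u_{jk}f]\big\|_{M_n(L^2)}^2=\Big\|\int_G|f(s)|^2\,U(s)\otimes\overline{U(s)}\,ds\Big\|\leq\big\|(\pi\otimes\overline\pi)(|f|^2)\big\|.
\]
By Fell's absorption principle, $\pi\otimes\overline\pi$ is a multiple of $\lambda$.
\end{proof}

\subsection{Test functions}

Fix a compact symmetric neighbourhood $V$ of the identity. Fix also a non-zero function $\psi=g\ast g$, with $g\in C_c(G)$, such that $0\leq\psi\leq1_V$.

\begin{lem}\label{LemTest}
Suppose that $G$ is not amenable, and let $\delta>0$. There are $s_1,\dots,s_m\in G$ and $a_1,\dots,a_m\geq0$ with $\sum a_i^2=1$ such that, for every choice of signs, $f_\varepsilon=\sum_i\varepsilon_ia_i\psi_{s_i}$ satisfies $\|\lambda(|f_\varepsilon|^2)\|\leq\delta$.
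\end{lem}

\begin{proof}
By the Kesten--Reiter criterion \cite[Appendix G]{BHV}, some probability density $\mu\in C_c(G)$ has $\|\lambda(\mu)\|<1$. After passing to a convolution power we may assume that $\|\lambda(\mu)\|\leq\delta/|V^3|$. Let $S$ be the support of $\mu$.

Choose a maximal family $s_1,\dots,s_m\in S$ for which the sets $s_iV$ are pairwise disjoint. Such a family is finite because $|SV|<\infty$. By maximality the sets $s_iV^2$ cover $S$. Partition $S$ into Borel sets $E_i\subseteq s_iV^2$, and put $a_i^2=\int_{E_i}\mu$.

For $t\in E_i$ we have $s_i\in tV^2$, and hence $s_iV\subseteq tV^3$. Since the functions $\psi_{s_i}$ live on disjoint sets,
\[
|f_\varepsilon|^2\leq\sum_ia_i^21_{s_iV}\leq\int_G\mu(t)1_{tV^3}\,dt=\mu\ast1_{V^3}.
\]
The norm $\|\lambda(\cdot)\|$ is monotone on non-negative functions. Therefore $\|\lambda(|f_\varepsilon|^2)\|\leq\|\lambda(\mu)\|\,|V^3|\leq\delta$.
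\end{proof}

\subsection{The main estimate}

\begin{thm}\label{ThmMain}
Let $G$ be a non-amenable locally compact group and let $1<p<\infty$. Then $L^p$ is not normed by $A(G)$.
\end{thm}

\begin{proof}
Suppose that $\|f\|_{(p)}\leq KN_p(f)$ for all $f\in\cC$. Fix $r$ and $\theta$ as in (\ref{EqnConvex}). Given $\delta>0$, let $f_\varepsilon$ be as in Lemma \ref{LemTest}. By (\ref{EqnInterp}) and Lemma \ref{LemTwo}, every choice of signs satisfies
\[
\|f_\varepsilon\|_{(p)}^2\leq K^2\delta^{\theta}\,\|f_\varepsilon\|_{(r)}^{2(1-\theta)}.
\]
Take expectations. We use Lemma \ref{LemRandom} on both sides, and Jensen's inequality on the right. This yields
\[
C_{p'}^{-2}\|\psi\|_{(p)}^2\leq K^2\delta^{\theta}\big(C_r\|\psi\|_{(r)}\big)^{2(1-\theta)}.
\]
The left side is positive, and $\psi$, $r$ and $\theta>0$ do not depend on $\delta$. Letting $\delta\rightarrow0$ gives a contradiction.
\end{proof}

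For discrete groups we also record the endpoint $p=1$. This is essentially Bo\.zejko's result \cite{Boz}. We include a proof for finitely supported functions, which is the form we need.

\begin{prop}\label{PropOne}
If $G$ is discrete and non-amenable, then $A(G)$ is not normed by $A(G)$.
\end{prop}

\begin{proof}
Let $f$ be finitely supported. Its multiplier on $VN(G)$ is a restriction of the Schur multiplier with symbol $f(st^{-1})$. Let $T\in B(\ell^2(G))$, and let $\xi,\eta$ be non-negative unit vectors. Each row and each column of $T$ has $\ell^2$-norm at most $\|T\|$. Since $\xi_t\eta_s\leq(\xi_t^2+\eta_s^2)/2$, it follows that $\sum_{s,t}|T_{st}|^2\xi_t\eta_s\leq\|T\|^2$. By the Cauchy--Schwarz inequality,
\[
\sum_{s,t}|f(st^{-1})T_{st}|\,\xi_t\eta_s\leq\|T\|\,\|\lambda(|f|^2)\|^{1/2}.
\]
The norm of a Schur multiplier equals its completely bounded norm. Hence $N_{A(G)}(f)\leq\|\lambda(|f|^2)\|^{1/2}$.

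Now let $\mu$ be a finitely supported probability with $\|\lambda(\mu)\|\leq\delta$. Put $f(s)=\varepsilon_s\mu(s)^{1/2}$ and $b=\lambda(f)$. With respect to the canonical trace, $\|b\|_2=1$ and $\bE\|b\|_4^4\leq3$. Choose signs with $\|b\|_4^4\leq3$. H\"older's inequality gives $\|f\|_{A(G)}=\|b\|_1\geq\|b\|_4^{-2}\geq3^{-1/2}$, whereas $N_{A(G)}(f)\leq\delta^{1/2}$.
\end{proof}

\section{Injectivity, flatness and projectivity}\label{SectHom}

For $1<p<\infty$ the module $L^p$ is essential, because $\cC$ is dense and each $f\in\cC$ equals $uf$ for some $u\in A(G)$. It is also faithful, being the dual of $L^{p'}$.

\begin{thm}\label{ThmAmen}
Let $G$ be a locally compact group and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $G$ is amenable;
\item $L^p(VN(G))$ is operator injective over $A(G)$;
\item $L^p(VN(G))$ is operator flat over $A(G)$;
\item the multiplication $A(G)\ptp L^p(VN(G))\rightarrow L^p(VN(G))$ is surjective;
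\item every completely bounded module map $A(G)\rightarrow L^p(VN(G))$ has the form $u\mapsto u\cdot x$ with $x\in L^p(VN(G))$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). By Ruan's theorem \cite{Ruan}, $A(G)$ is operator amenable. Over an operator amenable algebra every dual module is operator injective, see \cite{RX} and \cite{Wood}. Both $L^p$ and $L^{p'}$ are dual modules, so (2) and (3) hold. By Leptin's theorem \cite{Lep}, $A(G)$ has a bounded approximate identity $(e_\alpha)$. Given a bounded module map $T:A(G)\rightarrow L^p$, let $x$ be a weak cluster point of $(T(e_\alpha))$. Since $u\cdot T(e_\alpha)=T(ue_\alpha)\rightarrow T(u)$, we get $T(u)=u\cdot x$. This proves (5).

If (2) holds, then $L^p$ is normed by $A(G)$ by Lemma \ref{LemHom}(2). If (5) holds, the same conclusion follows from the open mapping theorem. Indeed, $x\mapsto(u\mapsto u\cdot x)$ is then a bounded bijection from $L^p$ onto a closed subspace of $CB(A(G),L^p)$. In both cases Theorem \ref{ThmMain} gives (1).

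If (3) holds, then $(L^p)^\ast$ is faithful and operator injective. The two parts of Lemma \ref{LemHom} give (4). Finally, if (4) holds, then $L^{p'}=(L^p)^\ast$ is normed by $A(G)$. Theorem \ref{ThmMain}, applied to $p'$, gives (1).
\end{proof}

\begin{rmk}
The restriction $p>1$ is needed. The map $A(G)\ptp A(G)\rightarrow A(G)$ is surjective for every $G$, because its adjoint is the comultiplication of $VN(G)$, which is isometric.
\end{rmk}

\begin{thm}\label{ThmProj}
Let $G$ be a locally compact group and let $1<p<\infty$. Then $L^p(VN(G))$ is operator projective over $A(G)$ if and only if $G$ is discrete and amenable.
\end{thm}

\begin{proof}
Sufficiency is \cite[Theorem 6.6]{FLS}. Conversely, suppose that the module is operator projective. It is then operator flat, so $G$ is amenable by Theorem \ref{ThmAmen}. By \cite[Theorem 4.12]{Daws}, $G$ is discrete.
\end{proof}

\begin{cor}
Let $G$ be a discrete group. Then $C_r^\ast(G)$ is operator projective over $A(G)$ if and only if $G$ is amenable.
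\end{cor}

\begin{proof}
The module is essential. If $G$ is amenable, then $A(G)$ is operator biprojective \cite{Wood} and has a bounded approximate identity. Over such an algebra every essential module is operator projective \cite[Theorem 3.4]{FLS}.

Conversely, projectivity makes the multiplication map surjective. By Lemma \ref{LemHom}(1), $C_r^\ast(G)^\ast$ is normed by $A(G)$. So is its submodule $A(G)$, which embeds completely isometrically. Proposition \ref{PropOne} shows that $G$ is amenable.
\end{proof}

\section{Compact quantum groups}\label{SectQG}

Let $\bG=(M,\Delta)$ be a compact quantum group of Kac type; we refer to \cite{NT} for the general theory. The Haar state $h$ is a trace and the antipode $R$ is an anti-automorphism of $M$. Let $u^\alpha$ run over the irreducible unitary representations, with dimensions $d_\alpha$ and characters $\chi_\alpha$. We have $R(u^\alpha_{ij})=(u^\alpha_{ji})^\ast$, and the elements $d_\alpha^{1/2}u^\alpha_{ij}$ form an orthonormal basis of $L^2(M,h)$.

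The convolution algebra $A=M_\ast$ acts on $M$ by $\omega\cdot x=(\iota\otimes\omega)\Delta(x)$. Strong invariance of $h$ reads
\begin{equation}\label{EqnStrong}
h((\omega\cdot x)y)=h\big(x\,((\omega\circ R)\cdot y)\big).
\end{equation}
The map $\omega\mapsto\omega\circ R$ is a complete isometry from $M_\ast$ onto $M_\ast^{\op}$. So (\ref{EqnStrong}) shows that the action extends completely contractively to $L^1(M,h)=M_\ast^{\op}$. By interpolation it extends to $L^p(\bG)=L^p(M,h)$. This module is essential for $p<\infty$. We again write $N_p$ for its multiplier norm, and (\ref{EqnInterp}) remains valid for linear combinations of matrix coefficients. By (\ref{EqnStrong}), the multiplier norm on $L^p(\bG)^\ast=L^{p'}(\bG)^{\op}$ is $N_{p'}$.

\begin{thm}
Let $\bG$ be a compact quantum group of Kac type and let $1<p<\infty$. Then $L^p(\bG)$ is operator projective over $M_\ast$ if and only if $\bG$ is co-amenable.
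\end{thm}

\begin{proof}
The algebra $M_\ast$ is operator biprojective \cite{RX}. If $\bG$ is co-amenable, it has a bounded approximate identity, and \cite[Theorem 3.4]{FLS} gives projectivity.

Suppose that $L^p(\bG)$ is operator projective, and put $q=p'$. By Lemma \ref{LemHom}(1) there is a $K$ with $\|x\|_q\leq KN_q(x)$ for all $x$. Assume that $\bG$ is not co-amenable. By the Kesten criterion \cite[Section 2.7]{NT}, some finite-dimensional unitary representation $v$ has $\|\chi_v\|<\dim v$. Passing to a tensor power, we may assume that $\|\chi_v\|\leq\delta\dim v$ for a prescribed $\delta>0$. Write $v=\bigoplus m_\alpha u^\alpha$ and $c_\alpha^2=m_\alpha d_\alpha/\dim v$. For unitary matrices $U_\alpha\in M_{d_\alpha}$, set
\[
x=\sum_\alpha c_\alpha\sum_{i,j}(U_\alpha)_{ji}\,u^\alpha_{ij}.
\]
Then $\|x\|_2^2=\sum c_\alpha^2=1$ and $\Delta(x)=\sum_\alpha c_\alpha\sum_{i,k}u^\alpha_{ik}\otimes(u^\alpha U_\alpha)_{ki}$. Since $L^2(\bG)$ carries the $OH$ structure and each $U_\alpha$ is unitary,
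\[
N_2(x)^2=\Big\|\sum_\alpha\frac{c_\alpha^2}{d_\alpha}\sum_{i,k}u^\alpha_{ki}\otimes\overline{u^\alpha_{ki}}\Big\|_{M\otimes_{\min}\overline M}.
\]
The $\ast$-isomorphism $\overline M\rightarrow M:\overline y\mapsto R(y^\ast)$ turns the inner sum into $\Delta(\chi_\alpha)$. Hence $N_2(x)^2=\|\chi_v\|/\dim v\leq\delta$.

Choose $r$ and $\theta$ as in (\ref{EqnConvex}) for the exponent $q$, and let $t=\max(r,4)$. Take the $U_\alpha$ independent and Haar distributed. By the comparison principle of Marcus and Pisier \cite[Chapter V]{MP}, $\bE\|x\|_t^2$ is at most an absolute constant times
\[
\bE\Big\|\sum_\alpha c_\alpha d_\alpha^{-1/2}\sum_{i,j}g^\alpha_{ij}u^\alpha_{ij}\Big\|_t^2,
\]
where the $g^\alpha_{ij}$ are independent standard complex Gaussians. The row and column square functions of this series both equal $1$, because each $u^\alpha$ is unitary. By the non-commutative Khintchine inequality \cite[Section 6]{PX}, we can choose the $U_\alpha$ so that $\|x\|_t\leq C$, where $C$ depends only on $t$. H\"older's inequality gives $\|x\|_q\geq\|x\|_1\geq\|x\|_4^{-2}\geq C^{-2}$. Now (\ref{EqnInterp}) yields
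\[
C^{-2}\leq KN_q(x)\leq K\delta^{\theta/2}C^{1-\theta},
\]
which is false for small $\delta$.
\end{proof}

\section{The modules $A(G)^{\ast\ast}$ and $B(G)$}\label{SectOther}

\subsection{The second dual}

\begin{thm}
Let $G$ be a locally compact group. Then $A(G)^{\ast\ast}$ is operator projective over $A(G)$ if and only if $G$ is finite.
\end{thm}

\begin{proof}
Write $A=A(G)$ and $X=A^{\ast\ast}$. If $G$ is finite, then $X=A$ is unital and hence operator projective. Suppose that $X$ is operator projective. By \cite[Theorem 4.9]{FLS}, $G$ is discrete. Assume that it is infinite.

Let $H$ be a countably infinite subgroup. The canonical conditional expectation maps $C_r^\ast(G)$ onto the separable algebra $C_r^\ast(H)$, and it maps $VN(G)$ onto the non-separable algebra $VN(H)$. So $C_r^\ast(G)\neq VN(G)$, and there is a non-zero $x\in X$ which vanishes on $C_r^\ast(G)$. Finitely supported functions are dense in $A$. This implies $A\cdot X\subseteq A$ and $A\cdot VN(G)\subseteq C_r^\ast(G)$. In particular $A\cdot x=0$.

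Let $\rho:X\rightarrow A_+\ptp X$ be a splitting as in Definition \ref{DfnHom}(1). Write $\rho(x)=1\otimes y+w$ with $y\in X$ and $w\in A\ptp X$. For $\omega\in X^\ast$, the element $\omega(y)1+(\iota\otimes\omega)(w)$ of $A_+$ is annihilated by $A$. So it vanishes as a function on $G$. Its second term tends to zero at infinity and $G$ is infinite, so $\omega(y)=0$. Thus $y=0$ and $x=\pi_X(w)\in A$. A normal functional that vanishes on $C_r^\ast(G)$ is zero, which contradicts the choice of $x$.
\end{proof}

\subsection{The Fourier--Stieltjes algebra}

Fix an end of the $3$-regular tree. Each vertex then has one parent, in the direction of the end, and two children. By a \emph{ray} we mean a vertex together with all its ancestors. Any two rays meet.

Let $G$ be the group of automorphisms which fix the end and at least one vertex, with the topology of pointwise convergence. Fix a ray $v_0,v_1,\dots$. Then $G$ is the increasing union of the stabilizers of the $v_n$, which are compact and open. The orbit of $v_0$ is infinite, so $G$ is not compact.

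The irreducible representations of this group were classified by Nebbia \cite{Neb}, and we claim no new representation theory. We give a direct proof of what we need, by Ol'shanski\u{\i}'s method \cite{Ols}.

\begin{thm}
For this group, $B(G)=A(G)\oplus\mathbb{C}1$. In particular $B(G)$ is operator projective over $A(G)$, although $G$ is not compact.
\end{thm}

\begin{proof}
Let $\cI$ be the family of non-empty finite unions of rays. It is closed under finite unions and intersections. For $I\in\cI$, let $\ell(I)$ be the finite set of vertices of $I$ without a child in $I$. Let $\partial I$ be the set of vertices outside $I$ whose parent lies in $I$.

Let $U_I$ be the subgroup of $G$ that fixes the children of all vertices in $\ell(I)$. The groups $U_I$ are compact and open, and they form a neighbourhood base at the identity. Since each vertex has only two children, $U_I$ fixes $I\cup\partial I$ pointwise. Hence
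\[
U_I=\prod_{c\in\partial I}W_c,
\]
where $W_c$ is the automorphism group of the rooted tree of descendants of $c$. We have $\partial(I\cap J)\subseteq\partial I\cup\partial J$, and both $U_I$ and $U_J$ lie in $U_{I\cap J}$. It follows that $U_IU_J=U_{I\cap J}$.

Let $\pi$ be a unitary representation of $G$ on $\cH$, and let $P_I$ be the projection onto the $U_I$-fixed vectors. The convolution of the normalized Haar measures of $U_I$ and $U_J$ is that of $U_{I\cap J}$. So $P_IP_J=P_{I\cap J}$, and these projections commute. Put
\[
Q_I=P_I\prod_{v\in\ell(I)}(1-P_{I\setminus\{v\}}).
\]
If $I\not\subseteq J$, then $J$ misses some $v\in\ell(I)$, and so $P_JQ_I=0$. Therefore the $Q_I$ are mutually orthogonal. Moreover $\pi(g)Q_I\pi(g)^\ast=Q_{gI}$. For $\xi\in Q_I\cH$ and $\eta\in Q_J\cH$, the coefficient $\langle\pi(\cdot)\xi,\eta\rangle$ is thus supported in $\{g\mid gI=J\}$. This set is compact, because its elements map $\ell(I)$ onto $\ell(J)$. Recall from \cite{Eym} that $A(G)$ is the closure of $B(G)\cap C_c(G)$ in $B(G)$. So every coefficient of the subrepresentation $\bigoplus_IQ_I\cH$ belongs to $A(G)$.

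It remains to show that $G$ acts trivially on the orthogonal complement. There $Q_I=0$, which means that
\begin{equation}\label{EqnJoin}
P_I=\bigvee_{v\in\ell(I)}P_{I\setminus\{v\}},\qquad I\in\cI.
\end{equation}
Let $R_n$ be the ray starting at $v_n$. By (\ref{EqnJoin}), $P_{R_n}=P_{R_{n+1}}$ for all $n$. Given $I$, choose $n$ such that $R_n\subseteq I$ and the finite set $I\setminus R_n$ consists of descendants of $v_n$. Induction on the size of $I\setminus R_n$, using (\ref{EqnJoin}), shows that $P_I=P_{R_n}$. So all the $P_I$ coincide. They increase strongly to $1$, and hence $P_{R_n}=1$ for every $n$. The group $U_{R_n}$ is the stabilizer of $v_{n-1}$ for $n\geq1$, and these stabilizers exhaust $G$. So the action is trivial.

This proves that $B(G)=A(G)+\mathbb{C}1$. The sum is direct because $G$ is not compact. Thus $B(G)$ is completely isomorphic, as a module, to the free module $A(G)_+$.
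\end{proof}

\end{document}
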